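\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{The Flatness Problem for the Full EPRL Amplitude:\\ Exact Criterion and Decay Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large spin behavior of the full EPRL amplitude, Euclidean ($\gamma<1$) or Lorentzian, for non-degenerate Regge boundary data on any shellable 4-ball without internal edges. All spin sums and all critical points are included, and the remainder is exponentially small. For an infinite family of triangulations, containing the one usually studied, this gives a necessary and sufficient condition for exponential suppression, and the exact decay rate near the unsuppressed geometries. The condition differs from the usual accidental curvature constraint: in the Euclidean model, three regular 4-simplices around a triangle escape suppression precisely when $\gamma=1/2$.
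\end{abstract}

In the EPRL/FK spin-foam model \cite{eprl,fk}, the transition amplitude on a triangulation is a sum over the spins of the internal triangles. At large spins each 4-simplex contributes the phase of Regge calculus \cite{barrettE,barrettL}. It has long been argued \cite{bonzom,hk,han2013} that the sum then suppresses a curved geometry unless each deficit angle $\Theta$ obeys the \textit{accidental curvature constraint}
\begin{equation}\label{acc}
\gamma\Theta=0 \mod 4\pi
\end{equation}
(mod $2\pi$ in \cite{hk}), where $\gamma$ is the Barbero-Immirzi parameter. Engle, Kami\'nski and Oliveira \cite{eko}, revising \cite{oliveira}, derived (\ref{acc}) by Poisson resummation for the Euclidean model on $\Delta_3$, where $\Delta_N$ denotes $N$ 4-simplices around one internal triangle. Their calculation keeps one critical point and replaces the action by its quadratic Taylor polynomial. It also assumes that the Hessian is invertible and that a certain coefficient $a$ has positive imaginary part.

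Other treatments have related limitations. The wave front analysis of Hellmann and Kami\'nski \cite{hk} applies to general triangulations, but it gives a necessary condition, and decay faster than any power rather than a rate. Han, Huang, Liu and Qu \cite{hhlq,hlq} obtain rates in the Lorentzian model from complex critical points, located numerically near a flat geometry. The width of the constraint is estimated in \cite{han2013,adh,perini}. Recently Han \cite{han2026} has derived the quadratic curvature correction around one flat critical point. That work takes invertibility of the Hessian as a hypothesis, and leaves open the contributions of other critical points, of vanishing internal areas, and of infinity in the integration domain.

We settle these points, in both signatures, for all shellable 4-balls without internal edges. As on $\Delta_3$, the boundary data then fix the Regge geometry, but there can be any number of coupled internal triangles. The curvature enters through one explicit number $D$, defined in (\ref{D}). It measures how far the best choice of signs at the 4-simplices is from satisfying a corrected form of (\ref{acc}). We show the following.
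\begin{itemize}
\item The full amplitude is a finite sum over complex critical points plus an exponentially small remainder (Result 1). It is exponentially suppressed whenever $D>0$.
\item If a shelling can start at any simplex, as on $\Delta_N$, the amplitude is exponentially suppressed \textit{if and only if} $D>0$, and for small $D$ we obtain the exact rate (Result 2).
\item In the Euclidean model this rate formula holds at \textit{any} given curvature, for all but finitely many allowed $\gamma$ in a compact subinterval of $(0,1)$.
\end{itemize}
A closing remark applies this to the curved example of \cite{eko}.

The main step is an exact rewriting of the integrand, after which its \textit{modulus} decays away from the classical solutions in every direction, including the internal spins. It uses the $SL(2,\mathbb C)$ invariance of coherent intertwiners, familiar from \cite{cf}. Non-degeneracy of the Hessian then follows from rigidity of the solutions. Related non-degeneracy arguments for a single vertex are given in \cite{ks,kp}.

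Our statements concern a fixed triangulation, and so do not bear on the refinement limit advocated in \cite{er}. We do not treat internal edges, for which the triangle inequalities no longer make the spin sum finite.

\section*{Calculation}

\subsection*{The amplitude}

Let $\Delta$ be an oriented simplicial 4-ball with a shelling $v_1,\dots,v_N$. Thus each $v_i$, $i>1$, meets the union of its predecessors in a union of its tetrahedra. There are no internal edges exactly when the number of these tetrahedra is always one or two, and we assume this. When it is two, their common triangle becomes internal and the opposite edge of $v_i$ is new. All internal triangles arise in this way. If there are $F$ of them, there are $E=N-1+F$ internal tetrahedra.

We write $e$ for tetrahedra and $f$ for triangles, with $h$ for internal and $b$ for boundary triangles. A tetrahedron of $v_i$ is \textit{outer} if it belongs to no earlier simplex. Every simplex has at least three outer tetrahedra, each of which lies in the boundary or in a later simplex. \textit{Downward induction} will mean induction from $v_N$ to $v_1$.

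Orient the dual faces. Each wedge $(v,f)$ then has a first tetrahedron $e$ and a second one $e'$, and we set $\tau_{vef}=1$, $\tau_{ve'f}=-1$. If $v$ and $v'$ share $e$, then $\tau_{v'ef}=-\tau_{vef}$. In terms of Livine-Speziale states \cite{ls}, labeled by unit spinors $\xi$ with directions $n=\langle\xi|\vec\sigma|\xi\rangle$, the amplitude is\footnote{All four normals of each internal tetrahedron are integrated, as the sum over intertwiners requires. In \cite{eko} only the normal to the internal triangle is listed as a variable.}
\begin{equation}\label{amp}
\begin{split}
Z&=\sum_{\{j_h\}}\prod_h\mu(j_h)\int\prod_{e\text{ internal}}\ \prod_{f\subset e}(2j_f+1)\,dn_{ef}\ \prod_v\mathcal A_v,\\
\mathcal A_v&=\int_{G\backslash G^5}dg\prod_{f\subset v}K_{j_f}(g_{ve}^{-1}g_{ve'};\xi_{ef},\xi_{e'f}).
\end{split}
\end{equation}
In the Euclidean model $G=SU(2)\times SU(2)$, $\gamma<1$ is rational, and \cite{barrettE}
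\begin{equation}\label{KE}
K_j(g;\xi,\xi')=\langle\xi|g^+|\xi'\rangle^{2\gamma_+j}\langle\xi|g^-|\xi'\rangle^{2\gamma_-j},\qquad
\gamma_\pm=\frac{1\pm\gamma}{2}=\frac{q_\pm}{q},
\end{equation}
with the fractions in lowest terms. In the Lorentzian model $G=SL(2,\mathbb C)$, we set $q=1$, and \cite{barrettL}
\begin{equation}\label{KL}
K_j(g;\xi,\xi')=(2j+1)\int_{\mathbb{CP}^1}d\zeta\,\langle\xi|\zeta\rangle^{2j}\langle\zeta|g|\xi'\rangle^{2j}\,|g^\dagger\zeta|^{2(i\gamma j-j-1)},
\end{equation}
with $|\zeta|=1$ and normalized measure. In both cases $K_j$ is a matrix element, between $\xi^{\otimes2j}$ and $\xi'^{\otimes2j}$, of the spin $j$ block of a unitary representation. We assume that the face amplitude is holomorphic for large $j$ in a sector around the positive axis, with $\mu(j)=\mu_oj^p(1+O(1/j))$ there and $\mu_o\neq0$. This includes all powers of $2j+1$.

The allowed spins are the non-negative multiples of $q/2$. Integration over the center of $G$ shows that $\mathcal A_v$ vanishes unless
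\begin{equation}\label{parity}
\sum_{f\subset e}j_f\in q\mathbb Z
\end{equation}
for each of its tetrahedra. We call boundary spins \textit{admissible} if (\ref{parity}) holds on the boundary.

Three outer tetrahedra of a simplex contain nine of its ten triangles. The tenth spin is bounded by the triangle inequalities and is fixed modulo $q$ by (\ref{parity}). There is no further parity condition, since the five sums (\ref{parity}) of a simplex add up to a multiple of $q$. By downward induction, the internal spins thus run over a single coset $j^*+q\mathbb Z^F$ and are bounded by a multiple of the largest boundary spin.

Write $j_f=\lambda j'_f$ and $y=(j'_h)$, and let $z$ denote the $j'_b$ together with the boundary spinors. We study $\lambda\to\infty$, with $y$ ranging over a fixed bounded set.

\subsection*{Boundary data and sectors}

A \textit{Regge geometry} $\ell$ is a set of edge lengths making every tetrahedron Euclidean and every 4-simplex non-degenerate. In the Euclidean model all 4-simplices are to be Euclidean. In the Lorentzian model each may have either signature. Let $A_f$ be the areas and $\vartheta_{vf}$ the interior dihedral angles. For a Lorentzian simplex this means $\vartheta=i\eta$ at a thin wedge and $\vartheta=\pi-i\eta$ at a thick one. Here $\eta>0$ is the rapidity between the two tetrahedra, and a wedge is thick if both outward normals lie in the same time cone.

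Identify $\mathbb R^3$ with $\mathfrak{su}(2)$ through the basis $\be_m=-i\sigma_m$. A spinor $\xi=u\binom10$, $u\in SU(2)$, is determined up to sign by $n=\Ad(u)\be_3$ and $t=\Ad(u)\be_1$. For $e\subset v$ choose an isometry $\iota_{ve}$ from the tangent space of $e$ to $\mathbb R^3$, preserving the orientation induced by $v$. If $v$ and $v'$ share $e$, take $\iota_{v'e}=-\iota_{ve}$. Let $\nu_{ef}$ be the outward unit normal of $f$ in $e$, and $\hat\ell_f$ a unit vector along one edge of $f$. The \textit{Regge spinors} are given by
\begin{equation}\label{regge}
n_{ef}=\tau_{vef}\,\iota_{ve}(\nu_{ef}),\qquad t_{ef}=\tau_{vef}\,\iota_{ve}(\hat\ell_f),
\end{equation}
which do not depend on $v$. Let $z(\ell)$ consist of $j'_b=A_b$ and the Regge spinors on the boundary. Any other choice of phases changes $Z$ only by a phase.

A \textit{sector} $s$ assigns to each simplex a pair of signs $s_v=(s_v^+,s_v^-)$ in the Euclidean model, and one sign $s_v$ in the Lorentzian model. Define
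\begin{equation}\label{phi}
\phi_{vf}(s)=\begin{cases}(\gamma_+s_v^++\gamma_-s_v^-)\,\vartheta_{vf}&\text{(Euclidean model)},\\
s_v\,(\re\vartheta_{vf}-\gamma\im\vartheta_{vf})&\text{(Lorentzian model)},\end{cases}
\qquad \phi_f(s)=\sum_{v\supset f}\phi_{vf}(s),
\end{equation}
and, for $k\in\mathbb Z^F$,
\begin{equation}\label{D}
\delta_{s,k}=\Big(\phi_h(s)-\frac{2\pi k_h}{q}\Big)_h\in\mathbb R^F,\qquad
D(\ell)=\min_{s,k}|\delta_{s,k}|\le\frac{\pi\sqrt F}{q}.
\end{equation}

We fix a Regge geometry $\ell_o$ and a compact interval $\Gamma$ of values of $\gamma$, contained in $[0,1)$ in the Euclidean model and in $[0,\infty)$ in the Lorentzian model. The geometry $\ell$ will lie near $\ell_o$, with all choices made analytically in $\ell$. The letter $c$ denotes varying positive constants, independent of $\lambda$, $z$, $\ell$ and $\gamma\in\Gamma$. Real analytic functions are extended to complex neighborhoods without comment.

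\subsection*{The wedge kernel}

We shall twice use Laplace's method in analytic form (cf.\ \cite{sjostrand}). Let $S(w,z)$ and $\rho_\lambda(w,z)=\rho(w,z)+O(1/\lambda)$ be holomorphic near $(0,z_o)$, with $w\in\mathbb C^d$ and $z$ any parameters. Suppose that at this point $\re S=0$, $\partial_wS=0$, $\rho\ne0$, and $\re\partial_w^2S$ is negative definite. Let $\chi$ be a smooth cutoff of small support, equal to $1$ near $0$. Then, uniformly for $z$ near $z_o$,
\begin{equation}\label{laplace}
\int_{\mathbb R^d}\chi\,\rho_\lambda\,e^{\lambda S}dw=\lambda^{-d/2}M_\lambda(z)\,e^{\lambda S_c(z)}+O(e^{-c\lambda}).
\end{equation}
Here $S_c(z)$ is the value of $S$ at the nearby complex critical point, and $M_\lambda=M+O(1/\lambda)$ is holomorphic, with $M\neq0$.

To see this, use the holomorphic Morse lemma to write $S=S_c-u\cdot u/2$. At $z_o$ the contour satisfies $\re(u\cdot u)\ge c|u|^2$. A small piece of it is therefore a graph over a ball $|\re u|\le r$, with $|\im u|<r$ on its rim. This persists for $z$ near $z_o$, and the rest of the contour contributes $O(e^{-c\lambda})$. By Stokes' theorem the graph can be replaced by the real ball, with an error of the same kind. This gives (\ref{laplace}) with
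\[
M_\lambda=\lambda^{d/2}\int_{|u|\le r}e^{-\lambda u^2/2}\rho_\lambda\det(\partial w/\partial u)\,du .
\]
If $\rho_\lambda=\rho$, this expression is holomorphic for $|\arg\lambda|<\pi/4$ and obeys the same estimate there.

Call $(g;\xi,\xi')$ \textit{glued} if $\Ad(g)n'=n$, for both $g^\pm$ in the Euclidean case. Equivalently, $u^{-1}gu'=\mathrm{diag}(\omega,\omega^{-1})$ for some $\omega$, or for some $\omega^\pm$. We need two properties of $K_j$.

\medskip\noindent\textit{A global bound.} For unit spinors,
\begin{equation}\label{Kbound}
|K_j(g;\xi,\xi')|\le(2j+1)\,\Xi(g)\,P(g;\xi,\xi')^j ,
\end{equation}
where $0\le P\le1$, $P=1$ exactly at glued points, and for $g$ in any compact set
\begin{equation}\label{Pquad}
-\log P\ge c\,|\Ad(g)n'-n|^2 .
\end{equation}
In the Euclidean case take $\Xi=1$ and $P=\prod_\pm|\langle\xi|g^\pm|\xi'\rangle|^{2\gamma_\pm}$.

In the Lorentzian case write $g=u_1e^{r\sigma_3/2}u_2$ with $u_1,u_2\in SU(2)$ and $r\ge0$, and put
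\[
\Xi(g)=\int\frac{d\zeta}{|g^\dagger\zeta|^2}=\frac{r}{\sinh r},\qquad
P_o(g;\xi,\xi')=\max_\zeta\frac{|\langle\xi|\zeta\rangle|^2\,|\langle g^\dagger\zeta|\xi'\rangle|^2}{|g^\dagger\zeta|^2}.
\]
Then (\ref{KL}) gives (\ref{Kbound}) with $P_o$ in place of $P$. Let $J$ be the antilinear $SU(2)$-invariant map taking $\xi$ to the orthogonal spinor. The spin $j$ block of $e^{r\sigma_3/2}$ is diagonal. Its entries obey $d_{-m}(r)=d_m(-r)=\overline{d_m(r)}$, by a rotation through $\pi$ and by unitarity. The block therefore commutes with $J$, so that $K_j(g;J\xi,J\xi')=\overline{K_j(g;\xi,\xi')}$, and we may take
\[
P=\min\{P_o(g;\xi,\xi'),\,P_o(g;J\xi,J\xi')\}.
\]
On compact sets $g^\dagger$ acts on $\mathbb{CP}^1$ with bounded Lipschitz constant, so $1-P_o\ge c\,\mathrm{dist}(g^\dagger\xi,\xi')^2$. This distance and its counterpart for $J\xi,J\xi'$ control the two off-diagonal entries of $u^{-1}gu'$. This proves (\ref{Pquad}).

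\medskip\noindent\textit{A local expansion.} Near a glued point, with the spinors not necessarily normalized,
\begin{equation}\label{Kexp}
K_j=M_j\,e^{j\psi}+O(e^{-cj}),\qquad M_j=M+O(1/j),\quad M\ne0 .
\end{equation}
Here $\psi$ and $M_j$ are analytic in $(g,\xi,\xi',\gamma)$, and $M_j$ is holomorphic in $j$ in a sector. In the Euclidean case this is (\ref{KE}) itself. In the Lorentzian case, at a glued point, the coefficient of $j$ in the exponent of (\ref{KL}) is
\[
2\log(\omega x)+(i\gamma-1)\log\big(|\omega|^2x+|\omega|^{-2}(1-x)\big),\qquad x=|\langle\xi|\zeta\rangle|^2 .
\]
It is stationary at $\zeta=\xi$. Its real part vanishes there and is everywhere at most $\log x$. Hence (\ref{laplace}) applies.

Letting $j\to\infty$ in (\ref{Kbound}) and (\ref{Kexp}) shows that $\re\psi\le\log P$ for unit spinors near a glued point. At the glued point itself, in the two models respectively,
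\begin{equation}\label{psi}
\psi=\sum_\pm2\gamma_\pm\log\omega^\pm,\qquad\quad \psi=2i\arg\omega+2i\gamma\log|\omega| .
\end{equation}
The first variation there may be computed at fixed $\zeta=\xi$. With $\dot g=gY'-Yg$, it is
\begin{equation}\label{dpsi}
\dot\psi=2\langle\dot\xi|\xi\rangle+2\langle\xi'|\dot\xi'\rangle+L(Y',n')-L(Y,n).
\end{equation}
Here $L(Y,n)$ is $\sum_\pm2\gamma_\pm\langle\xi|Y^\pm|\xi\rangle$ or $2i(\im+\gamma\re)\langle\xi|Y|\xi\rangle$. In both cases it is linear in $n$.

\subsection*{Closure as a decay of the modulus}

For an internal tetrahedron $e\subset v$ define
\begin{equation}\label{shift}
C_{ve}=\frac{\sum_{f\subset e}\tau_{vef}\,j'_f\,n_{ef}}{\sum_{f\subset e}j'_f},\qquad
\tilde\xi_{ef}=\exp\big(-\tfrac12\tau_{vef}\,C_{ve}\cdot\vec\sigma\big)\,\xi_{ef},
\end{equation}
with $C_{ve}=0$ if all four spins vanish. Both simplices containing $e$ give the same $\tilde\xi_{ef}$ and the same length $|C_e|=|C_{ve}|$. On boundary tetrahedra put $\tilde\xi=\xi$.

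At each tetrahedron, $\mathcal A_v$ is invariant when its kets are multiplied by $u\in SU(2)$ and its bras by $u^{-1}$. This is a polynomial identity in $u$, and so holds for $u\in SL(2,\mathbb C)$. Taking $u=\exp(C_{ve}\cdot\vec\sigma/2)$, we see that \textit{replacing every $\xi$ by $\tilde\xi$ leaves (\ref{amp}) exactly unchanged}. We make this replacement from now on.

For $|x|\le1$ the function $r\mapsto\log(\cosh r+x\sinh r)$ has second derivative at most $1$. Hence $|\tilde\xi_{ef}|^2\le\exp(-\tau_{vef}C_{ve}\cdot n_{ef}+|C_e|^2/2)$. Each internal spinor occurs in two wedges, so the norms at $e$ contribute
\[
\prod_{f\subset e}|\tilde\xi_{ef}|^{4j_f}\le\exp\Big(-|C_e|^2\sum_{f\subset e}j_f\Big).
\]
By (\ref{Kbound}), the new integrand is bounded by a power of $\lambda$ times $e^{-\lambda\cE}\prod_{(v,f)}\Xi$, where
\begin{equation}\label{energy}
\cE=\sum_{e\text{ internal}}|C_e|^2\sum_{f\subset e}j'_f-\sum_{(v,f)}j'_f\log P_{vf}\ \ge0 .
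\end{equation}
Here $P_{vf}$ is evaluated on the normalized $\tilde\xi$, and terms with $j'_f=0$ are omitted.

The product of the $\Xi$ is integrable \cite{bb,christensen}. Indeed, each wedge of a simplex belongs to two of its five tetrahedra, so H\"older's inequality bounds the integral at one simplex by $(\int_G\Xi^{5/2})^4<\infty$.

By (\ref{parity}) the integrand depends on the $g_{ve}$ only modulo the center of $G$. It is also invariant under the gauge action of $G$ at each simplex and of $SU(2)$ at each internal tetrahedron. Modulo centers this action is proper. It is also free, because $\Delta$ is connected and has a boundary tetrahedron. The quotient $X$ of the space of all $g_{ve}$ and $n_{ef}$ is thus an analytic manifold with a positive analytic measure, and
\[
\dim X=30N+8E-6N-3E=24N+5E .
\]

\subsection*{The classical solutions}

We have $\cE=0$ exactly when every $C_e$ vanishes and every wedge with $j'_f>0$ is glued. We now find all such \textit{solutions} at $z=z(\ell)$. For one simplex the construction is that of \cite{barrettE,barrettL}, in a form which covers both signatures. That a cycle of three tetrahedra fixes its dihedral angles up to a common sign is also used in \cite{dona}.

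\medskip\noindent\textit{Existence and phases.} Identify $\mathbb C^4$ with the complex $2\times2$ matrices, with quadratic form $\det$. Embed the oriented simplex $v$ isometrically in the real span of $(1,\be_1,\be_2,\be_3)$ if it is Euclidean, and of $(i,\be_1,\be_2,\be_3)$ if it is Lorentzian. Label its tetrahedra by $\alpha=1,\dots,5$ and its triangles by pairs $\alpha\beta$. Let $\cN_\alpha$ be the outward unit normal, multiplied by $-i$ in the Lorentzian case. Then $\det\cN_\alpha=1$, and $\cN_\alpha$ followed by an oriented orthonormal frame of $\alpha$ is a basis of determinant one. Moreover
\begin{equation}\label{normals}
\cN_\beta=-\cos\vartheta_{\alpha\beta}\,\cN_\alpha+\sin\vartheta_{\alpha\beta}\,\nu_{\alpha\beta}.
\end{equation}
In the Lorentzian case this holds because the outward timelike normal of $\beta$ has component $-\sinh\eta$ along $\nu_{\alpha\beta}$.

Left multiplication by $\cN_\alpha^{-1}$ lies in $SO(4,\mathbb C)$. We can therefore define elements of $SL(2,\mathbb C)$ by
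\[
\Ad(g_\alpha^{[-]})\,\iota_{v\alpha}(x)=\cN_\alpha^{-1}x\quad(x\text{ tangent to }\alpha),\qquad g_\alpha^{[+]}=\cN_\alpha\,g_\alpha^{[-]} .
\]
They lie in $SU(2)$ if $v$ is Euclidean. With $B_{\alpha\beta}=\cN_\alpha^{-1}\nu_{\alpha\beta}$, equation (\ref{normals}) reads
\begin{equation}\label{NN}
\cN_\alpha^{-1}\cN_\beta=-\exp(-\vartheta_{\alpha\beta}B_{\alpha\beta}).
\end{equation}
Taking the inverse and using $\sin\vartheta\ne0$ gives $B_{\beta\alpha}=-B_{\alpha\beta}$. So the $g^{[-]}$ glue the Regge spinors. So do the $g^{[+]}$, because (\ref{NN}) commutes with $B_{\alpha\beta}$.

Let $\alpha$ be the first tetrahedron of the wedge $f=\alpha\beta$. The $g^{[-]}$ carry the two vectors $t$ of (\ref{regge}) to $T=\cN_\alpha^{-1}\hat\ell_f$ and to
\[
-\cN_\beta^{-1}\hat\ell_f=e^{\vartheta B_{\alpha\beta}}\,T=\Ad(e^{\vartheta B_{\alpha\beta}/2})\,T .
\]
For this wedge, therefore, $u^{-1}gu'=\pm e^{\vartheta\be_3/2}$. Passing to the $g^{[+]}$ inserts (\ref{NN}), which reverses the sign of $\vartheta$. Thus
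\begin{equation}\label{omega}
\omega^2=e^{\pm i\vartheta_{vf}}\quad\text{for }g^{[\pm]} .
\end{equation}

Each sector $s$ now gives a solution $x_s\in X$, with $y=y_o:=(A_h)$. It consists of the Regge spinors and of $g_{ve}=(g^{[s_v^+]}_e,g^{[s_v^-]}_e)$ or $g_{ve}=g_e^{[s_v]}$. Let $\psi^s_{vf}$ be the values (\ref{psi}) on this solution, and set $\Phi_s(j)=\prod_{(v,f)}\exp(j_f\psi^s_{vf})$. This is a pure phase, and (\ref{psi}) and (\ref{omega}) give, for any integers $m_f$,
\begin{equation}\label{Phi}
\Phi_s(j+qm)=\Phi_s(j)\exp\Big(iq\sum_fm_f\,\phi_f(s)\Big).
\end{equation}

\medskip\noindent\textit{Uniqueness.} Let $1,2,3$ be outer tetrahedra of $v$. Consider the triple $B_{12},B_{23},B_{31}$ and its counterpart $\Ad(\cN_\alpha)B_{\alpha\beta}$ for the $g^{[+]}$. Up to the factors $\sin\vartheta_{\alpha\beta}$, these are the traceless parts of $\cN_\alpha^{-1}\cN_\beta$ and of $\cN_\beta\cN_\alpha^{-1}$. Multiply all $\cN_\alpha$ on the left by the inverse of a unit vector along the edge common to $1,2,3$. This fixes the first triple and rotates the second. It also makes the independent vectors $\cN_1,\cN_2,\cN_3$ traceless, so the two traceless parts become $\mp\cN_\alpha\times\cN_\beta$. Hence \textit{each triple is linearly independent, and their determinants are opposite}.

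Now take any solution. Suppose by downward induction that the outer tetrahedra of $v$ have their Regge areas and normals. In the Euclidean model, apply the next two steps to each factor of $G$.

(i) Let $g_1,g_2,g_3$ glue the triangles $12$, $23$, $31$. Any two of the three transported normals belong to one tetrahedron, so their Gram matrix is that of the triples above. They therefore differ from exactly one of these triples by a rotation of determinant one, complex in the Lorentzian model. Remove it by the gauge freedom at $v$. Each $g_\alpha$ is then fixed by its action on two independent normals. So $g_\alpha=\pm g_\alpha^{[s]}$ for $\alpha=1,2,3$, with one common sign $s$.

(ii) Let $\beta=4$ or $5$. Gluing along $1\beta$, $2\beta$, $3\beta$ shows that these three real normals of $\beta$ have the Gram matrix and determinant of the Regge normals. If $\beta$ is not outer, they can thus be brought to their Regge values by the $SU(2)$ gauge freedom at $\beta$. This affects only $v$ and an earlier simplex. The three normals are independent, so $g_\beta=\pm g^{[s]}_\beta$. Closure then fixes the fourth normal and gives $j'_{45}=A_{45}$.

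This completes the induction. The only solutions are the points $(x_s,y_o)$, and these are distinct. We did not assume $j'_{45}>0$, so there are no solutions with a vanishing internal spin.

\medskip\noindent\textit{Rigidity.} The linearized equations have only the zero solution in $X\times\mathbb R^F$. In step (i), put $Y_\alpha=\dot g_\alpha g_\alpha^{-1}$. Linearized gluing makes $Y_1-Y_2$, $Y_2-Y_3$, $Y_3-Y_1$ multiples of three independent vectors. Their sum is zero, so $Y_1=Y_2=Y_3$, which is gauge. In step (ii), the Gram matrix of the three normals is stationary, so they undergo an infinitesimal real rotation, which is again gauge. Once it is removed, $\dot g_\beta=0$. Linearized closure then fixes the remaining normal and $j'_{45}$.

\subsection*{Localization}

We claim that \textit{outside any neighborhood of the points $(x_s,y_o)$ of $\ell_o$ one has $\cE\ge c$, provided $z$ is close enough to $z(\ell_o)$.}

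Take a sequence along which $\cE\to0$ and $z\to z(\ell_o)$. We may assume that $\gamma$, $y$ and all spinors converge. It suffices to show that a subsequence converges in $X$ to a solution, and we use downward induction again. Suppose the outer tetrahedra of $v$ tend to their Regge data. The nine triangles of $1,2,3$ then have positive limiting areas. By (\ref{energy}), $P\to1$ on these nine wedges, and $C_e\to0$ on every internal tetrahedron of $v$. If the $g_\alpha$ stay bounded modulo gauge, a limit point satisfies all that was used in (i) and (ii), and the induction continues. It remains to prove boundedness for $G=SL(2,\mathbb C)$.

First let $g=u_1e^{r\sigma_3/2}u_2$, with $r\to\infty$ and $P(g;\xi,\xi')\to1$. Then $n$ approaches $\pm\Ad(u_1)\be_3$. For otherwise, along a subsequence, both components of $u_1^\dagger\xi$ stay away from zero. The maximizing $\zeta$ in $P_o$ approaches $\xi$, so $g^\dagger\zeta$ approaches the ray of $u_2^\dagger\binom10$, and hence so does $\xi'$. The same argument applies to $J\xi'$, which is orthogonal to $\xi'$, a contradiction. Since $P(g;\xi,\xi')=P(g^{-1};\xi',\xi)$, the corresponding statement holds at the other end of the wedge.

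Let $o_\alpha$ be the image of $g_\alpha$ in hyperbolic space $SL(2,\mathbb C)/SU(2)$. Let $\Lambda_{\alpha\beta}$ be the axis of the rotations generated by $\Ad(g_\alpha)n_{\alpha\beta}$, a geodesic through $o_\alpha$. We have just shown that, if $\alpha\le3$ and the distance $r_{\alpha\beta}$ from $o_\alpha$ to $o_\beta$ diverges, the segment from $o_\alpha$ to $o_\beta$ becomes tangent to $\Lambda_{\alpha\beta}$ at $o_\alpha$.

\textit{Suppose the triangle $o_1o_2o_3$ is unbounded.} Relabel so that $r_{12}\ge r_{13}\ge r_{23}$. Then $r_{12}$ and $r_{13}$ both diverge. By the hyperbolic law of cosines, the angle $\theta$ at $o_1$ satisfies $1-\cos\theta\le\coth r_{13}/\sinh r_{12}\to0$. The normals $n_{12}$ and $n_{13}$ of a non-degenerate tetrahedron would thus be collinear, which is impossible. So we may assume that $g_1,g_2,g_3$ converge, and by (i) that their limits are $\pm g_\alpha^{[s]}$.

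\textit{Suppose next that $o_\beta$ tends to infinity, for $\beta=4$ or $5$.} Along a subsequence, its limit is then a common ideal endpoint of the limits of $\Lambda_{1\beta}$ and $\Lambda_{2\beta}$. Since the $g^{[s]}$ glue all wedges, these two geodesics are the axes of two different faces of $\beta$ in that solution. They are distinct and meet at a finite point, so they have no common ideal endpoint. This proves the claim.

\subsection*{Poisson resummation}

Near $(x_s,y_o)$ use coordinates $w=(x-x_s,\,y-y_o)$ and a cutoff $\chi(w)$. The claim just proved, together with (\ref{Kexp}), gives
\begin{equation}\label{local}
Z=\lambda^{pF+4E}\sum_s\ \sum_{\lambda y\in j^*+q\mathbb Z^F}\Phi_s(j)\int dx\,\chi\,\rho_{s,\lambda}\,e^{\lambda S_s}+O(e^{-c\lambda}).
\end{equation}
Here $\rho_{s,\lambda}=\rho_s+O(1/\lambda)$ is holomorphic, $\rho_s\ne0$, and
\begin{equation}\label{action}
S_s(w,z)=\sum_{(v,f)}j'_f\big[\psi(g_{ve}^{-1}g_{ve'};\tilde\xi_{ef},\tilde\xi_{e'f})-\psi^s_{vf}\big].
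\end{equation}

At $w=0$, $z=z(\ell)$, the function $S_s$ vanishes, as do its first derivatives in $w$ and in the $j'_b$. Indeed, the brackets vanish there, so only (\ref{dpsi}) contributes. Its terms in $L$ cancel by closure at each tetrahedron. Each internal spinor appears once as a bra and once as a ket, so the spinor terms at $e$ add up to
\[
2\sum_fj'_f\,\frac{d}{dt}|\tilde\xi_{ef}|^2=-2\,\dot C_{ve}\cdot\sum_f\tau_{vef}\,j'_f\,n_{ef}=0 .
\]

Next, $\re S_s\le-\cE$, because $\re\psi\le\log P$. By (\ref{Pquad}), $\cE$ dominates the sum of the squared gluing and closure defects. By rigidity, the map from $w$ to these defects has injective differential. Hence
\begin{equation}\label{coercive}
\re S_s(w,z(\ell))\le-c\,|w|^2 .
\end{equation}
The symmetric matrix $H_s=-\partial_w^2S_s(0,z(\ell))$ thus has positive definite real part. It is therefore invertible, and $\re H_s^{-1}=H_s^{-1}(\re H_s)(H_s^{-1})^\dagger$ is positive definite too. Let $R_s$ be the $yy$ block of $H_s^{-1}$.

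Using (\ref{Phi}), Poisson resummation of (\ref{local}) gives
\begin{equation}\label{poisson}
\begin{split}
Z&=q^{-F}\lambda^{(p+1)F+4E}\sum_{s,k}U_{s,k}\,\mathcal I_s(\delta_{s,k})+O(e^{-c\lambda}),\\
\mathcal I_s(\delta)&=\int dw\,\chi\,\rho_{s,\lambda}\,e^{\lambda[S_s+i\delta\cdot(y-y_o)]},
\end{split}
\end{equation}
where $U_{s,k}=\Phi_s(j_b,j^*)\,e^{i(\lambda y_o-j^*)\cdot\delta_{s,k}}$ is a pure phase. Fix a small $\varepsilon>0$.

\textit{Suppose $|\delta|\ge\varepsilon$.} Take a second cutoff $0\le\chi_1\le1$, equal to $1$ near $0$ and supported where $\chi=1$. Deform $y$ to $y+it\chi_1(w)\delta/|\delta|$. Since $S_s$ is stationary at $0$, (\ref{coercive}) shows that at $z=z(\ell)$ the real part of the square bracket is at most
\[
-c|w|^2+O(t\chi_1|w|+t^2\chi_1^2)-t\chi_1\varepsilon\ \le\ -\tfrac12c|w|^2-\tfrac12t\chi_1\varepsilon
\]
for small fixed $t>0$. This is bounded by a negative constant. The same then holds for nearby $z$, so $\mathcal I_s(\delta)=O(e^{-c\lambda})$ uniformly in $\delta$.

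To sum over $k$, also integrate by parts $2F+2$ times in $y$ on the real contour. This gives $\mathcal I_s(\delta)=O(|\delta|^{-2F-2}e^{\lambda\sup\re S_s})$, where $\sup\re S_s\to0$ as $z\to z(\ell)$. For $z$ close enough, the geometric mean of the two bounds is $O(|\delta|^{-F-1}e^{-c\lambda})$. All terms with $|\delta_{s,k}|\ge\varepsilon$ thus contribute $O(e^{-c\lambda})$ in total. The factor $q^{-F}$ makes this uniform in $q$.

\textit{Suppose $|\delta|<\varepsilon$.} Then (\ref{laplace}) applies, with $d=24N+5E+F$ and parameters $(\delta,z,\ell,\gamma)$. Finitely many parameter neighborhoods cover $\Gamma$. Let $W_s(\delta,z)$ be the critical value of $S_s+i\delta\cdot(y-y_o)$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \textit{Let $\Delta$ be a shellable 4-ball without internal edges and $\ell_o$ any Regge geometry on it. For every small enough $\varepsilon>0$ there are $c>0$ and neighborhoods of $\ell_o$ and $z(\ell_o)$ such that, for $\ell$ and $z$ in them, admissible boundary spins, and all allowed $\gamma\in\Gamma$,}
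\begin{equation}\label{main}
Z=q^{-F}\lambda^{\kappa}\sum_{|\delta_{s,k}|<\varepsilon}U_{s,k}\,M_s(\delta_{s,k},z)\,e^{\lambda W_s(\delta_{s,k},z)}\big(1+O(1/\lambda)\big)+O(e^{-c\lambda}),
\end{equation}
\textit{where $\kappa=(p+2)F-(21N+3)/2$. The functions $M_s\ne0$ and $W_s$ are analytic in $(\delta,z,\ell,\gamma)$ on a domain independent of $\varepsilon$. At $z=z(\ell)$,}
\begin{equation}\label{W}
W_s=-\tfrac12\,\delta\cdot R_s\delta+O(|\delta|^3),\qquad\re R_s>0,\qquad \frac{\partial W_s}{\partial j'_b}=O(|\delta|).
\end{equation}

For $N=1$ one recovers the power $\lambda^{-12}$ of \cite{barrettE,barrettL}. For $F=1$, $R_s$ plays the role of $i/2a$ in \cite{eko}, so $\re R_s>0$ is the counterpart of the assumption $\im a>0$ made there. If, as in \cite{eko}, $\mu$ only has an asymptotic power series on the real axis, we may truncate that series in (\ref{local}). Then (\ref{main}) holds with a remainder smaller than any prescribed power of $1/\lambda$.

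\subsection*{The decay rate}

The numbers $\lambda A_b$ are in general not allowed spins, so we define the decay rate at $\ell$ by
\begin{equation}\label{rate}
I(\ell)=-\lim_{r\to0}\ \limsup_{\lambda\to\infty}\ \frac1\lambda\log\sup_{|z-z(\ell)|<r}|Z| ,
\end{equation}
the supremum being over data with admissible spins. Exponential suppression means $I(\ell)>0$. From (\ref{main}), (\ref{W}) and the boundedness of $D$ we obtain at once $I(\ell)\ge cD(\ell)^2$.

For a converse we must rule out cancellation between the terms of (\ref{main}). Take the Regge spinors of $\ell$ and admissible spins $j_b=\lambda A_b+O(1)$. The term $(s,k)$ then has modulus comparable to $\lambda^\kappa\exp(\lambda\re W_s(\delta_{s,k},z(\ell)))$. A fixed shift $j_b\to j_b+qm_b$, with integer $m_b$, multiplies it by $e^{q\,m\cdot\Omega_{s,k}}(1+O(1/\lambda))$, where
\begin{equation}\label{Omega}
(\Omega_{s,k})_b=i\phi_b(s)+\frac{\partial W_s}{\partial j'_b}(\delta_{s,k},z(\ell)).
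\end{equation}
Call two terms \textit{separated} if their $\Omega$ differ modulo $2\pi i/q$. Distinct characters of a lattice are linearly independent. So, for pairwise separated terms, the matrix $(e^{q\,m\cdot\Omega_{s,k}})$ is injective when $m$ runs over a suitable finite set. The largest value of their sum over these shifts is then comparable to the largest term, with constants independent of $\lambda$.

We use one further observation. If $s\ne s'$, let $v$ be the last simplex at which they differ, and $f$ a triangle of $v$ contained in no earlier simplex. Then
\begin{equation}\label{last}
\phi_f(s')-\phi_f(s)=\phi_{vf}(s')-\phi_{vf}(s).
\end{equation}

\textit{Suppose first that $D(\ell)=0$ and that}
\begin{equation}\label{generic}
\text{for every wedge, distinct values of $s_v$ give distinct values of $e^{iq\phi_{vf}(s)}$.}
\end{equation}
Terms with $\delta_{s,k}\ne0$ are exponentially small. For two different terms with $\delta=0$, the difference (\ref{last}) is not a multiple of $2\pi/q$. So $f$ cannot be internal, and the two terms are separated. The amplitude is thus of exact order $\lambda^\kappa$, up to bounded shifts of the spins.

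\textit{Suppose instead that $0\notin\Gamma$ and that every simplex of $\Delta$ is the first one of some shelling.} We show that, for small $\varepsilon$, all terms of (\ref{main}) are pairwise separated for a dense set of $\ell$.

For any $v$ and $s$, the ten lengths of $v$ and the $F$ functions $\phi_h(s)$ have independent differentials in $\ell$. To see this, use a shelling starting at $v$. Each $\phi_h$ depends only on edges present at the step where $h$ becomes internal. It depends on the new edge of that step only through the opposite dihedral angle. The cosine of this angle is a non-constant affine function of the squared length of that edge. The derivatives with respect to the new edges therefore form a triangular matrix with non-zero diagonal. We can thus prescribe the first variations of all these functions by a vector $\dot\ell$, with bounds uniform for $\gamma\in\Gamma$.

Assume that two terms $(s,k)\ne(s',k')$ fail to be separated on an open set of $\ell$. Write $\delta,W$ and $\delta',W'$ for their data at $z=z(\ell)$. The action (\ref{action}) is homogeneous of degree one in the $j'_f$, so $W_s+i\delta\cdot y_o$ is homogeneous of degree one in the $j'_b$. Euler's identity gives $\re W=\sum_bA_b\re\Omega_b$. Hence $\re W=\re W'$ on the open set.

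If $s=s'$, then $\delta'-\delta$ is a non-zero constant. Choose $\dot\ell$ with $\dot\delta=(\delta'-\delta)/|\delta'-\delta|$. By (\ref{W}),
\[
0=\frac{d}{dt}\re(W'-W)=-\dot\delta\cdot(\re R_s)(\delta'-\delta)+O(\varepsilon|\delta'-\delta|),
\]
which is impossible for small $\varepsilon$.

If $s\neq s'$, take $v$ and $f$ as in (\ref{last}). Choose $\dot\ell$ so that $\dot\delta=0$ and (\ref{last}) has derivative $1$. Along the line $\ell+t\dot\ell$, at $t=0$,
\[
0=\frac{d^2}{dt^2}\re(W'-W)=-\dot\delta'\cdot(\re R_{s'})\dot\delta'+O(\varepsilon),
\]
so $\dot\delta'=O(\sqrt\varepsilon)$. If $f$ is internal, this says that (\ref{last}) has derivative $O(\sqrt\varepsilon)$. If $f$ is on the boundary, the same follows from the local constancy of $\Omega'-\Omega$: by (\ref{W}), the last term in (\ref{Omega}) has derivative $O(|\dot\delta|+\varepsilon)$, and likewise for the primed term. In either case we have a contradiction for small $\varepsilon$.

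Each of the finitely many pairs thus fails to be separated only on a locally closed set with empty interior. The union of these sets is nowhere dense, as claimed.

Now let $I_o(\ell)$ be the minimum of $-\re W_s(\delta_{s,k},z(\ell))$ over the terms of (\ref{main}). By (\ref{W}) there is $D_o>0$ such that, when $D(\ell)<D_o$, this minimum is attained with $|\delta|<\varepsilon/2$ and is smaller than the constant $c$ in (\ref{main}). In particular $I_o$ is continuous there. Equation (\ref{main}) gives $I(\ell)\ge I_o(\ell)$. Geometries $\ell'\to\ell$ with pairwise separated terms give $I(\ell)\le\lim I_o(\ell')=I_o(\ell)$. We have proved the following.

\medskip\noindent\textbf{Result 2.} \textit{In the setting of Result 1:}
\begin{enumerate}
\item[(a)] \textit{$I(\ell)\ge cD(\ell)^2$. In particular the amplitude is exponentially suppressed if $D(\ell)>0$.}
\item[(b)] \textit{If $D(\ell)=0$ and (\ref{generic}) holds, there is a finite set of shifts $m$ such that, for the Regge spinors and admissible $j_b=\lambda A_b+O(1)$, $\max_m|Z(j_b+qm_b)|$ lies between two positive multiples of $\lambda^\kappa$ for large $\lambda$.}
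\item[(c)] \textit{Suppose that every simplex of $\Delta$ starts a shelling and that $0\notin\Gamma$. There is $D_o>0$, uniform for $\gamma\in\Gamma$ and $\ell$ near $\ell_o$, such that}
\begin{equation}\label{exact}
I(\ell)=\min_{|\delta_{s,k}|<\varepsilon}\big[-\re W_s(\delta_{s,k},z(\ell))\big]\qquad\textit{whenever }D(\ell)<D_o .
\end{equation}
\textit{Consequently the amplitude escapes exponential suppression if and only if some sector $s$ satisfies}
\begin{equation}\label{criterion}
\phi_h(s)\in\frac{2\pi}{q}\,\mathbb Z\qquad\textit{for every internal triangle }h .
\end{equation}
\end{enumerate}

The hypothesis on $\Delta$ in (c) holds for the join of a segment with any triangulated disc, since a disc can be shelled starting from any of its triangles \cite{moise}. The internal triangles then correspond to the interior vertices of the disc. The triangulation $\Delta_N$ comes from a disc of $N$ triangles around one vertex.

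In the Euclidean model $D\le\pi\sqrt F/q$, and only finitely many $\gamma\in\Gamma$ have $q\le\pi\sqrt F/D_o$. For all other allowed $\gamma\in\Gamma$, (\ref{exact}) therefore holds however large the deficit angles of $\ell_o$ are, and $I=O(q^{-2})$.

In the Lorentzian model, consider a flat Lorentzian geometry on $\Delta_3$ at which only the two constant sectors satisfy (\ref{criterion}). Nearby, (\ref{main}) has exactly two terms. This proves an expansion of the form found in \cite{hhlq}, with the rest of the non-compact integral and of the spin sum under control.

\subsection*{Remark on the Engle-Kami\'nski-Oliveira example}

In the Euclidean model, the sector with all $s_v=(+,-)$ has $\phi_h=\gamma(2\pi-\Theta_h)$. Since $q\gamma$ is an integer, (\ref{criterion}) becomes $\gamma\Theta_h\in(2\pi/q)\mathbb Z$. This is (\ref{acc}) with a finer spacing, because the internal spins advance in steps of $q$ rather than $1/2$. For $q=1$ the difference between $2\pi$ and $4\pi$ is noted in \cite{perini}.

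There are, however, $4^N$ sectors. A simplex with $s_v^+=s_v^-$ is of $SU(2)$ BF type and contributes $\pm\vartheta$ instead of $\pm\gamma\vartheta$. Such simplices appear in the classification of \cite{barrettE,hk}, and Result 2 shows that they cannot be discarded.

Take $\Delta_N$ with all simplices regular and all areas equal to $1$. For $N=3$ this is the curved example of \cite{oliveira,eko}.\footnote{Those works use $\gamma=\sqrt3/2$. An irrational $\gamma$ admits no non-zero spins in (\ref{KE}), so we let $\gamma$ range over the rationals in $(0,1)$.} Every dihedral angle is $\vartheta=\arccos(1/4)$. This is an irrational multiple of $\pi$, since $2\cos\vartheta$ is not an algebraic integer. Hence (\ref{generic}) holds, and (\ref{criterion}) becomes
\[
q_+\sum_vs_v^++q_-\sum_vs_v^-=0 .
\]
Each sum can be any integer between $-N$ and $N$ with the parity of $N$, and $q_+>q_-$ are coprime. So \textit{the regular $\Delta_N$ is unsuppressed exactly when $N$ is even, or when $q_+$ and $q_-$ are both odd and $q_+\le N$.}

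For $N=3$ the only possibility is $(q_+,q_-)=(3,1)$, that is, $\gamma=1/2$. Two simplices of type $(+,-)$ and one of type $(-,-)$ then give $\phi_h=\gamma\vartheta+\gamma\vartheta-\vartheta=0$. The suppression found in \cite{eko} for this geometry is thus confirmed for every rational $\gamma\ne1/2$ in $(0,1)$. At $\gamma=1/2$ we have $\gamma\Theta\approx1.16$, so (\ref{acc}) is violated. Nevertheless, by Result 2(b), $|Z|$ is of order $\lambda^{p-31}$ for suitable boundary spins within a bounded distance of $\lambda$. The constraint (\ref{acc}) on the deficit angle is therefore not necessary for the full amplitude to be unsuppressed.

\end{document}
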